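\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}^{1,2}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Cc}{\mathscr{C}^\infty_{\mathrm{c}}}
\newcommand{\Ccyl}{\mathscr{C}^\infty_{\mathrm{c},\mathrm{cyl}}}
\newcommand{\Cbcyl}{\mathscr{C}^\infty_{\mathrm{b},\mathrm{cyl}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle_{\R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
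\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Local KMS states and the zero--one law]{Local KMS states of focusing nonlinear Schr\"odinger equations and Kolmogorov's zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Ammari, Rout and Sohinger which identifies the local Kubo--Martin--Schwinger (KMS) states of focusing nonlinear Schr\"odinger and Hartree equations on $\T^d$, $d=1,2,3$, with local Gibbs measures. The original proof uses the irreducibility theory of Dirichlet forms on infinite-dimensional domains. We use instead the connectedness of spherical shells in $\C^n$ and Kolmogorov's zero--one law. The argument needs no differentiability of the density. It therefore also shows that the Gibbs measure with a sharp mass cut-off is the only absolutely continuous local KMS state carried by the cut-off region. We include short proofs of the converse implication, of the stationary Liouville equation, and of Bourgain's theorem on the normalizability of these measures.
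\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian PDE usually has many invariant measures, and one would like an intrinsic way of recognizing those which describe thermal equilibrium. The classical KMS condition is such a criterion. For focusing Schr\"odinger equations the energy is unbounded from below, so that both the Gibbs measure and the KMS condition have to be restricted to a region of bounded mass. Ammari, Rout and Sohinger \cite{ARS} proved that the two restricted notions agree. Our purpose is to give an elementary proof of their result.

\subsection{Gibbs measures}

The equations in question are
\begin{equation}\label{NLS}
\ii\partial_t u+(\Delta-1)u=-|u|^{r-1}u\,,\qquad
\ii\partial_t u+(\Delta-1)u=-(V*|u|^2)\,u\,.
\end{equation}
The first is posed on $\T$ with $r\in\{3,5\}$. The second is posed on $\T^d$, $d=1,2,3$, and is Wick ordered when $d\geq2$. In each case the Hamiltonian is a quadratic part minus an interaction $h^I$. The quadratic part defines a Gaussian measure $\mu_0$, and the \emph{local Gibbs measure} is proportional to
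\[
\mathbf 1_{\{|\M|<R\}}\,\ee^{h^I}\,d\mu_0\,,
\]
where $\M$ is the (renormalized) mass. Measures of this type originate in the work of Lebowitz, Rose and Speer \cite{LRS}. Their normalizability and invariance were established by Bourgain \cite{Bou94,Bou97}. See \cite{OST,OOT} for sharp thresholds and \cite{Lu} for a recent derivation from Bose gases.

\subsection{The Kubo--Martin--Schwinger (KMS) condition}

For a Hamiltonian vector field $X$, the classical KMS condition of Gallavotti and Verboven \cite{GV} asks that
\[
\int\{F,G\}\,d\mu=\int\langle\nabla F,X\rangle\,G\,d\mu
\]
for all test functions $F,G$. For particle systems, its equivalence with the Dobrushin--Lanford--Ruelle (DLR) description of equilibrium was proved by Aizenman, Goldstein, Gruber, Lebowitz and Martin \cite{AGGLM}. Drago and van de Ven \cite{DV} treated lattice spin systems, and Forlano, Killip and Visan \cite{FKV} considered both conditions for KdV and mKdV. For defocusing Schr\"odinger equations, Ammari and Sohinger \cite{AS} showed that a KMS state with a Malliavin differentiable density is the Gibbs measure.

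In the \emph{local} KMS condition of \cite{AS,ARS}, one test function is supported in $\B_R=\{|\M|<R\}$. The main theorem of \cite{ARS} states that if $d\mu=\rho\,d\mu_0$ is a local KMS state and $\rho\in\D(\mu_0)\cap L^4(\mu_0)$, then $\rho\,\ee^{-h^I}$ is constant on $\B_R$. The only earlier proof that we know is the one in \cite[Section 5]{ARS}. It first shows that the Malliavin derivative of $\rho\,\ee^{-h^I}$ vanishes on $\B_R$, and then applies a theorem of Aida \cite{Aida}, based on work of Kusuoka \cite{Kus}, about Dirichlet forms on domains in Wiener space. To check the hypotheses of that theorem, one constructs a version of $\M$ which is continuous in all Cameron--Martin directions and joins points of $\B_R$ by paths in those directions, in five separate cases.

None of this is needed here. Our main result is Theorem \ref{thm:main}, which is the theorem just quoted without the assumption $\rho\in\D(\mu_0)\cap L^4(\mu_0)$. Theorems \ref{thm:Liouville} and \ref{thm:Gibbs} recover the other two theorems of \cite{ARS}. No result of \cite{ARS} is used in the proofs.

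\section{Setting and results}

\subsection{General setting}

The framework is that of \cite[Section 2]{ARS}.

\subsection*{Gaussian measure and renormalized mass}

Let $d\in\{1,2,3\}$, $\T^d=(\R/\Z)^d$, $A=1-\Delta$ and $s\in(\frac d2-1,1]$. We write $\|u\|_{H^\sigma}=\|A^{\sigma/2}u\|_{L^2}$ and $\pair{u}{v}=\mathrm{Re}\int u\bar v\,dx$. Fix an orthonormal basis $(e_j)_{j\geq1}$ of $L^2(\T^d)$ with $Ae_j=\lambda_je_j$, and expand $u=\sum_jz_je_j$. Under $\mu_0$, the coordinates $z_j\in\C$ are independent, with densities $\frac{\lambda_j}{2\pi}\ee^{-\lambda_j|z_j|^2/2}$. Thus $\mu_0$ has covariance $A^{-1}$ with respect to $\pair{\cdot}{\cdot}$. It is a measure on $H^{-s}$, since
\begin{equation}\label{moment}
\int\|u\|_{H^{-s}}^2\,d\mu_0=2\sum_j\lambda_j^{-1-s}<\infty\,.
\end{equation}
The mass is
\begin{equation}\label{mass}
\M(u):=\sum_{j\geq1}\bigl(|z_j|^2-a_j\bigr)\,,\qquad
a_j:=\begin{cases}0&\text{if }d=1\,,\\ \int|z_j|^2\,d\mu_0&\text{if }d=2,3\,.\end{cases}
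\end{equation}
The terms are independent and have summable means and variances, so the series converges almost surely and in $L^2(\mu_0)$. For $R>0$ we set $\B_R:=\{|\M|<R\}$.

\subsection*{The interaction and the local Gibbs measure}

Let $P_N$ be the projection onto the frequencies $|k|\leq N$. Put $W_N(u):=|P_Nu|^2-\sigma_N$, where $\sigma_N:=0$ if $d=1$ and $\sigma_N:=\int\|P_Nu\|_{L^2}^2\,d\mu_0$ if $d=2,3$.

\begin{assumption}\label{ass}
The truncated interaction $h_N^I$ has one of the following forms.
\begin{itemize}
\item[(i)] $h_N^I=\frac1{r+1}\int_\T|P_Nu|^{r+1}\,dx$, with $d=1$ and $r\in\{3,5\}$.
\item[(ii)] $h_N^I=\frac14\int_{\T^d}(V*W_N)\,W_N\,dx$, with $V\in L^1(\T^d)$ real and even. If $d=2,3$, then for some $\varepsilon\in(0,1)$ we have $|\widehat V(k)|\lesssim(1+|k|)^{-2\alpha}$, where $\alpha:=d-2+\frac\varepsilon2$.
\end{itemize}
\end{assumption}

The interaction $h^I$ is the limit of $h_N^I$, which exists in $L^p(\mu_0)$ for every $p<\infty$; see Appendix \ref{app:Wick}. The following fact, due to Bourgain \cite{Bou94,Bou97} and reproved in Appendix \ref{app:Bourgain}, ensures that local Gibbs measures exist. It plays no role in the proof of Theorem \ref{thm:main}.

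\begin{proposition}[Normalizability]\label{prop:Bourgain}
We have $\mu_0(\B_R)>0$ for all $R>0$. Given $p\in[1,\infty)$, we have $\mathbf 1_{\B_R}\ee^{h^I}\in L^p(\mu_0)$ for all $R>0$, except in the case $r=5$, where this holds for $R$ small enough depending on $p$.
\end{proposition}

We call $R$ \emph{admissible} if $\mathbf 1_{\B_R}\ee^{h^I}\in L^4(\mu_0)$. For such $R$, the local Gibbs measure is the probability measure
\[
d\mu_R:=Z_R^{-1}\,\mathbf 1_{\B_R}\,\ee^{h^I}\,d\mu_0\,.
\]

\subsection*{Test functions and the local KMS condition}

We identify $\C^n\simeq\R^{2n}$ with the span of $e_1,\dots,e_n$. The class $\Ccyl$ consists of the real functions $F(u)=\varphi(z_1,\dots,z_n)$ with $n\geq1$ and $\varphi\in\Cc(\C^n)$. The class $\Cbcyl$ is defined in the same way, with $\varphi$ smooth and bounded together with all its derivatives. For such $F$, the gradient $\nabla F$ is the Euclidean gradient of $\varphi$. The space $\D\equiv\D(\mu_0)$ is the domain of the closure of $\nabla$, regarded as an operator from $\operatorname{span}\Ccyl\subset L^2(\mu_0)$ to $L^2(\mu_0;H^{-s})$. We write $\partial_eG:=\pair{\nabla G}{e}$ for $e\in\{e_j,\ii e_j: j\geq1\}$, and
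\[
\D_R:=\bigl\{G\in\D:\ G=0\ \ \mu_0\text{-a.e. outside }\B_{R'}\text{ for some }R'\in(0,R)\bigr\}\,.
\]
The Poisson bracket and the vector field of \eqref{NLS} are
\[
\{F,G\}:=\pair{\nabla F}{-\ii\nabla G}\,,\qquad X(u):=-\ii Au+\ii\nabla h^I(u)\,.
\]
The field $X$ is only ever paired with $\nabla F$ for cylindrical $F$, so only the components $\partial_eh^I$ matter. These can be defined as ordinary partial derivatives, by Lemma \ref{lem:slices} (ii) below. By part (iii) of that lemma, they coincide with the components of the Malliavin derivative used in \cite{ARS}.

\begin{definition}[Local KMS condition]\label{def:KMS}
A probability measure $d\mu=\rho\,d\mu_0$ is a \emph{local KMS state of radius $R$} if, for all $F\in\Ccyl$ and $G\in\D_R$, the integrals below converge absolutely and
\begin{equation}\label{KMS}
\int\{F,G\}\,d\mu=\int\pair{\nabla F}{X}\,G\,d\mu\,.
\end{equation}
\end{definition}

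\subsection{Main results}

Assumption \ref{ass} is in force throughout. We begin with two properties of local Gibbs measures.

\begin{theorem}[Stationary Liouville equation]\label{thm:Liouville}
Let $R$ be admissible, and let $\Xi$ be a bounded Borel function which vanishes outside $(-R,R)$. Then, for all $F\in\Ccyl$,
\[
\int\pair{\nabla F}{X}\,\Xi(\M)\,\ee^{h^I}\,d\mu_0=0\,.
\]
\end{theorem}

This covers the smooth and the sharp cut-offs of \cite{ARS}.

\begin{theorem}[Gibbs implies KMS]\label{thm:Gibbs}
Let $R$ be admissible. Every probability measure $\rho\,d\mu_0$ such that $\rho\,\ee^{-h^I}$ is $\mu_0$-a.e.\ constant on $\B_R$ is a local KMS state of radius $R$. In particular, $\mu_R$ is one.
\end{theorem}

The main result is the converse.

\begin{theorem}[KMS implies Gibbs]\label{thm:main}
Let $R>0$ and let $d\mu=\rho\,d\mu_0$ be a local KMS state of radius $R$. Then there is a constant $c\in[0,\infty)$ such that
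\[
\rho=c\,\ee^{h^I}\qquad\mu_0\text{-a.e. on }\B_R\,.
\]
\end{theorem}

Theorems \ref{thm:Gibbs} and \ref{thm:main} immediately give the following.

\begin{corollary}\label{cor}
For admissible $R$, the measure $\mu_R$ is the only local KMS state $\mu\ll\mu_0$ of radius $R$ with $\mu(\B_R)=1$.
\end{corollary}

\begin{remark}
We compare the hypotheses with those of \cite{ARS}.
\begin{itemize}
\item[(i)] If $\rho\in L^4(\mu_0)$, the integrals in \eqref{KMS} converge by H\"older's inequality and Lemma \ref{lem:slices} (ii). Hence Theorem \ref{thm:main} contains the main theorem of \cite{ARS}. Our proof uses \eqref{KMS} only for the functions $G$ of Lemma \ref{lem:test}, for which $\rho\in L^p(\mu_0)$ with some $p>1$ already ensures convergence.
\item[(ii)] The density of $\mu_R$ does not belong to $\D$. Indeed, as a function of $z_1$ it jumps across a circle, for a set of $(z_j)_{j>1}$ of positive measure, and this is excluded by Lemma \ref{lem:slices} (iii). Removing the differentiability assumption is thus necessary for Corollary \ref{cor}.
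\end{itemize}
\end{remark}

\subsection{Strategy of proofs}

Freeze all the coordinates $z_j$ with $j>n$. Then $h^I$ becomes a polynomial on $\C^n$, the set $\B_R$ becomes a ball or a spherical shell, and the KMS condition says that $f=\rho\,\ee^{-h^I}$ has zero distributional gradient there. Consequently, on $\B_R$ the function $f$ agrees with a function $f_n$ of the frozen coordinates. Although $\B_R$ is not a tail event, the function $\limsup_nf_n$ is defined on the whole space and is tail measurable. It is therefore constant.

The conditioning step is the argument which leads from KMS to DLR in \cite{AGGLM} and \cite[Proposition 6]{DV}, carried out on Fourier modes rather than in physical space. The link between tail triviality, extremality of Gibbs states and irreducibility is also classical; see \cite{Georgii,AKR}. Our contribution is the observation that these ideas survive the constraint $|\M|<R$, which couples all the modes, and that they make the theory of \cite{Aida,Kus} unnecessary for this problem.

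\subsection{Structure of paper}

Section \ref{sec:slices} contains two elementary lemmas. Theorems \ref{thm:Liouville} and \ref{thm:Gibbs} are proved in Section \ref{sec:Gibbs}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, which relies only on Section \ref{sec:slices}. The appendices recall the construction of $h^I$ and prove Proposition \ref{prop:Bourgain}.

\section{Reduction to finitely many modes}\label{sec:slices}

Given $n\geq1$, we write $u=(z,y)$ with $z=(z_1,\dots,z_n)$ and $y=(z_j)_{j>n}$. Then $\mu_0=\gamma\otimes\nu$, where $d\gamma$ is a constant multiple of $\ee^{-h_0(z)}dz$ and $h_0(z):=\frac12\sum_{j\leq n}\lambda_j|z_j|^2$. By \eqref{mass}, there is a real Borel function $m$ such that, up to a null set,
\[
\M(z,y)=|z|^2+m(y)\,.
\]
We work with this version of $\M$ when $n$ is fixed.

\begin{lemma}\label{lem:slices}
The following statements hold.
\begin{itemize}
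\item[(i)] For each $y$, the open set $S_y:=\{z\in\C^n:|\M(z,y)|<R\}$ is connected or empty.
\item[(ii)] There is a version of $h^I$ which, for each $y$, is a polynomial of degree at most $6$ in $(\mathrm{Re}\,z,\mathrm{Im}\,z)$. Its first derivatives in these variables belong to $L^p(\mu_0)$ for all $p<\infty$.
\item[(iii)] If $G\in\D$, then for $\nu$-a.e.\ $y$ we have $G(\cdot,y)\in W^{1,2}_{\mathrm{loc}}(\C^n)$, with weak derivatives $\partial_eG(\cdot,y)$, $e\in\{e_j,\ii e_j:j\leq n\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonempty $S_y$ is a ball, a punctured ball or a spherical shell in $\R^{2n}$, and $2n\geq2$. This proves (i).

By Fubini's theorem, a sequence which converges in $L^2(\mu_0)$ has a subsequence which converges in $L^2(\gamma)$ for $\nu$-a.e.\ $y$. Applying this to cylindrical approximations of $G$ and to their derivatives gives (iii). Next we apply it to $h_N^I\to h^I$. Each $h_N^I(\cdot,y)$ lies in the space of polynomials of degree at most $6$, which is finite-dimensional and hence closed in $L^2(\gamma)$. So $h^I(\cdot,y)$ lies in this space for a.e.\ $y$. Its coefficients are measurable in $y$, being integrals of $h^I(\cdot,y)$ against fixed polynomials. Finally, finite dimensionality gives $\|\partial_eh^I(\cdot,y)\|_{L^p(\gamma)}\leq C_{n,p}\|h^I(\cdot,y)\|_{L^p(\gamma)}$. Integration in $y$ completes the proof of (ii).
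\end{proof}

We set $\hh(z,y):=h_0(z)-h^I(z,y)$, which is smooth in $z$. For $F(u)=\varphi(z)$, the definitions become
\begin{equation}\label{brackets}
\{F,G\}=\pair{\ii\nabla\varphi}{\nabla_zG}\,,\qquad
\pair{\nabla F}{X}=\pair{\ii\nabla\varphi}{\nabla_z\hh}\,.
\end{equation}

\begin{lemma}\label{lem:test}
If $g\in\Cbcyl$ and $\chi\in\Cc((-R,R))$, then $G:=g\,\chi(\M)$ belongs to $\D_R$ and
\begin{equation}\label{gradG}
\nabla G=\chi(\M)\nabla g+2g\,\chi'(\M)\,u\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\M^{(\ell)}$ be the $\ell$-th partial sum in \eqref{mass}. Since $\chi(\M^{(\ell)})$ has compact support in $\C^\ell$, the function $G_\ell:=g\,\chi(\M^{(\ell)})$ belongs to $\Ccyl$ for large $\ell$. Moreover,
\[
\nabla G_\ell=\chi(\M^{(\ell)})\nabla g+2g\,\chi'(\M^{(\ell)})\sum_{j\leq\ell}z_je_j\,.
\]
By \eqref{moment} and dominated convergence, $G_\ell\to G$ in $L^2(\mu_0)$, and $\nabla G_\ell$ tends to the right-hand side of \eqref{gradG} in $L^2(\mu_0;H^{-s})$. The support condition is clear.
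\end{proof}

\section{Local Gibbs measures are stationary local KMS states}\label{sec:Gibbs}

\begin{proof}[Proof of Theorem \ref{thm:Gibbs}]
Let $F=\varphi(z)$ with $\varphi\in\Cc(\C^n)$, and let $G\in\D$ vanish outside $\B_{R'}$, where $R'<R$. For a.e.\ $y$, the function $G(\cdot,y)$ vanishes a.e.\ on the open set $\{|\M(\cdot,y)|>R'\}$, and so does its weak gradient. By Lemma \ref{lem:slices} (iii), both integrands in \eqref{KMS} therefore vanish a.e.\ outside $\B_R$. It thus suffices to prove that
\begin{equation}\label{IBP}
\int\{F,G\}\,\ee^{h^I}d\mu_0=\int\pair{\nabla F}{X}\,G\,\ee^{h^I}d\mu_0\,.
\end{equation}
Both integrals converge absolutely, because $G$ and $\{F,G\}$ are in $L^2(\mu_0)$, while $\pair{\nabla F}{X}$ and $\mathbf 1_{\B_R}\ee^{h^I}$ are in $L^4(\mu_0)$. The vector field $\ii\nabla\varphi$ is smooth, compactly supported and divergence free. Hence \eqref{brackets} gives, for a.e.\ $y$,
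\[
0=\int_{\C^n}\operatorname{div}_z\bigl(G\,\ee^{-\hh}\,\ii\nabla\varphi\bigr)\,dz
=\int_{\C^n}\bigl(\{F,G\}-\pair{\nabla F}{X}\,G\bigr)\,\ee^{h^I}\ee^{-h_0}\,dz\,.
\]
Integrating with respect to $\nu$, we obtain \eqref{IBP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
Let $\chi\in\Cc((-R,R))$ and take $G=\chi(\M)$ in \eqref{IBP}. By \eqref{gradG},
\begin{align*}
\int\pair{\nabla F}{X}\,\chi(\M)\,\ee^{h^I}d\mu_0
&=2\int\pair{\nabla F}{-\ii u}\,\chi'(\M)\,\ee^{h^I}d\mu_0\\
&=2\,\frac{d}{d\theta}\bigg|_{\theta=0}\int F(\ee^{-\ii\theta}u)\,\chi'(\M)\,\ee^{h^I}d\mu_0\,.
\end{align*}
Differentiation under the integral is allowed since $\pair{\nabla F}{-\ii u}$ is bounded. The last integral does not depend on $\theta$, because $\mu_0$, $\M$ and $h^I$ are invariant under $u\mapsto\ee^{\ii\theta}u$. Thus the image under $\M$ of the finite signed measure $\mathbf 1_{\B_R}\pair{\nabla F}{X}\,\ee^{h^I}d\mu_0$ annihilates $\Cc((-R,R))$. This image is therefore zero, which is the claim.
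\end{proof}

\section{Local KMS states are local Gibbs measures}\label{sec:main}

Let $\mu$ be as in Theorem \ref{thm:main}, and set $f:=\rho\,\ee^{-h^I}\geq0$.

\begin{proposition}\label{prop:tail}
For each $n\geq1$ there is a Borel function $f_n$ of $(z_j)_{j>n}$, with values in $[0,\infty]$, such that $f=f_n$ holds $\mu_0$-a.e.\ on $\B_R$.
\end{proposition}

\begin{proof}
We fix $n$ and use the notation of Section \ref{sec:slices}.

\medskip\noindent
\textbf{Step 1: The KMS condition with $y$ frozen.}
Let $e\in\{e_j,\ii e_j:j\leq n\}$, $\psi\in\Cc(\C^n)$ and $\chi\in\Cc((-R,R))$, and put $\Phi:=\psi(z)\chi(\M)$. Let $\zeta\in\Cbcyl$ depend only on $y$. By Lemma \ref{lem:test}, we may take $G=\zeta\Phi$ in \eqref{KMS}. We take $F=\varphi(z)$, where $\varphi\in\Cc(\C^n)$ equals $\pair{z}{\ii e}$ near $\operatorname{supp}\psi$. There $\ii\nabla\varphi=-e$, so by \eqref{brackets} the identity \eqref{KMS} reads
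\[
\int\zeta(y)\,\bigl(\partial_e\Phi-\Phi\,\partial_e\hh\bigr)\,\rho\,d\gamma(z)\,d\nu(y)=0\,.
\]
The case $\zeta=1$ of Definition \ref{def:KMS} shows that $(\partial_e\Phi-\Phi\,\partial_e\hh)\rho$ is integrable. Since $\zeta$ is arbitrary, its integral against $\gamma$ vanishes for $\nu$-a.e.\ $y$. As $\rho\,\ee^{-h_0}=f\,\ee^{-\hh}$, this means that
\begin{equation}\label{weak}
\int_{\C^n}f(z,y)\,\partial_e\bigl(\psi\,\chi(\M)\,\ee^{-\hh}\bigr)(z,y)\,dz=0\qquad\text{for $\nu$-a.e. }y\,.
\end{equation}

\medskip\noindent
\textbf{Step 2: Constancy on $S_y$.}
Let $\chi$ run through a sequence such that each compact subset of $(-R,R)$ lies in $\{\chi=1\}$ for some member. For each ball of integer radius centred at $0$, let $\psi$ run through a countable $\mathscr C^1$-dense subset of the smooth functions supported in that ball. Outside a single $\nu$-null set, \eqref{weak} holds for all these $\chi,\psi$ and all $e$, and also $\rho(\cdot,y)\in L^1(\gamma)$. Fix $y$ outside this null set. Then $f(\cdot,y)$ is locally integrable, and \eqref{weak} extends by continuity to every $\psi\in\Cc(\C^n)$.

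Given $\eta\in\Cc(S_y)$, choose $\psi=\eta\,\ee^{\hh(\cdot,y)}$, and choose $\chi$ in our sequence with $\chi(\M(\cdot,y))=1$ on $\operatorname{supp}\eta$. Then \eqref{weak} becomes $\int f(z,y)\,\partial_e\eta(z)\,dz=0$. So $f(\cdot,y)$ has zero distributional gradient in $S_y$, and by Lemma \ref{lem:slices} (i) it is a.e.\ constant there. By Fubini's theorem, the proposition holds with
\[
f_n(y):=\frac1{\gamma(S_y)}\int_{S_y}f(z,y)\,d\gamma(z)\,,
\]
where we set $f_n(y):=0$ if $S_y$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_\infty:=\limsup_{n\to\infty}f_n$. For every $n$, this is a Borel function of $(z_j)_{j>n}$. The $z_j$ are independent under $\mu_0$, so by Kolmogorov's zero--one law $f_\infty$ is $\mu_0$-a.e.\ equal to a constant $c\in[0,\infty]$. At almost every point of $\B_R$ we have $f=f_n$ for all $n$, and hence $f=f_\infty=c$. Since $f$ is finite almost everywhere, we may take $c<\infty$.
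\end{proof}

\appendix

\section{Wick ordering and the construction of the interaction}\label{app:Wick}

We recall the standard proof that $(h_N^I)$ converges in $L^p(\mu_0)$ for all $p<\infty$. By hypercontractivity, a polynomial $Q$ of degree at most $6$ in jointly Gaussian variables satisfies $\|Q\|_{L^p}\leq C_p\|Q\|_{L^1}$, whatever the number of variables; see \cite[Chapter 5]{Janson}. It is therefore enough to prove convergence in $L^1(\mu_0)$. Write $\jb{k}^2=1+4\pi^2|k|^2$. The Fourier coefficients $\widehat u(k)$ are independent complex Gaussians with $\int|\widehat u(k)|^2d\mu_0=2\jb{k}^{-2}$.

Let $d=1$. For $N'>N$, the variable $(P_{N'}u-P_Nu)(x)$ is a centred Gaussian of variance at most $2\sum_{|k|>N}\jb{k}^{-2}$. Hence $P_Nu$ converges in $L^6(\mu_0;L^6(\T))$. By the inequalities of H\"older and Young, $h^I_N$ is obtained by evaluating at $P_Nu$ a fixed bounded real-multilinear form on $L^6(\T)$ of degree $4$ or $6$. The claim follows.

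Let $d=2,3$. We have
\[
\widehat{W_N}(k)=\sum_{|j|,\,|j-k|\leq N}\Bigl(\widehat u(j)\,\overline{\widehat u(j-k)}-2\delta_{k,0}\jb{j}^{-2}\Bigr)\,.
\]
For fixed $k$ the terms are orthogonal in $L^2(\mu_0)$, with squared norms $4\jb{j}^{-2}\jb{j-k}^{-2}$. The sum of these over $j\in\Z^d$ is $O(\jb{k}^{-2}\log(1+\jb{k}))$ if $d=2$ and $O(\jb{k}^{-1})$ if $d=3$. In both cases it is summable against $\jb{k}^{-2\alpha}$. Thus
\begin{equation}\label{Wconv}
(W_N)_N\ \text{ converges in }\ L^2(\mu_0;H^{-\alpha})\,.
\end{equation}
Since $W\mapsto\frac14\sum_k\widehat V(k)|\widehat W(k)|^2$ is a bounded quadratic form on $H^{-\alpha}$, the claim follows again.

\section{Proof of Proposition \ref{prop:Bourgain}}\label{app:Bourgain}

We replace the dyadic large deviation analysis of \cite{Bou97} and \cite[Appendix B]{ARS} by one application of Maurey's inequality \cite{Maurey}. It states that if $\gamma$ is the standard Gaussian measure on a finite-dimensional Euclidean space and $K$ is a closed set of positive measure, then
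\begin{equation}\label{Maurey}
\int\ee^{\operatorname{dist}(u,K)^2/4}\,d\gamma(u)\leq\frac1{\gamma(K)}\,.
\end{equation}
The splitting $u=v+w$ below, and the use of the mass cut-off to control $w$, follow the variational proof of Oh, Okamoto and Tolomeo \cite{OOT}. Deducing integrability from such a splitting by Gaussian concentration is the idea of the generalized Fernique theorem \cite{FO}.

\subsection{Positivity}

Write $\M=\M^{(n)}+(\M-\M^{(n)})$, with $\M^{(n)}=|z|^2-\sum_{j\leq n}a_j$. The two terms are independent. The first lies in $(-R/2,R/2)$ with positive probability, since $|z|^2$ has a positive density on $(0,\infty)$ and $a_j\geq0$. So does the second if $n$ is large, since it tends to zero almost surely. Hence $\mu_0(\B_R)>0$.

\subsection{Reduction to a deterministic estimate}

Equip $E_N:=\operatorname{Ran}P_N$ with the $H^1$ norm. The law $\gamma_N$ of $P_Nu$ is then the standard Gaussian measure on $E_N$. Put $\M_N:=\int W_N\,dx$, which tends to $\M$ in $L^2(\mu_0)$. We shall find compact sets $K_N\subset E_N$, with $\inf_N\gamma_N(K_N)>0$, such that
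\begin{equation}\label{goal}
p\,h_N^I(u)\leq C+\tfrac14\|w\|_{H^1}^2
\quad\text{whenever }u=v+w\in E_N\,,\ v\in K_N\,,\ |\M_N(u)|<R\,.
\end{equation}
Here and below, constants are independent of $N$. Taking for $v$ a point of $K_N$ nearest to $u$ and using \eqref{Maurey}, we get $\sup_N\int\mathbf 1_{\{|\M_N|<R\}}\ee^{ph_N^I}d\mu_0<\infty$. The proposition then follows from Fatou's lemma, applied along a subsequence for which $h_N^I$ and $\M_N$ converge almost surely.

\subsection{Proof of \eqref{goal} when $d=1$}

Let $K_N:=\{v\in E_N:\|v\|_{L^2}^2\leq R\,,\ \|v\|_{L^6}\leq L\}$. Since $\|P_Nu\|_{L^2}\leq\|u\|_{L^2}$, Appendix \ref{app:Wick} and Markov's inequality give $\gamma_N(K_N)\geq\frac12\mu_0(\B_R)$ for a large fixed $L$. In \eqref{goal} we have $\|w\|_{L^2}\leq2\sqrt R$. From $\|w\|_{L^\infty}^2\lesssim\|w\|_{L^2}\|w\|_{H^1}$ we deduce that
\[
\|u\|_{L^4}^4\leq C\bigl(1+\|w\|_{H^1}\bigr)\,,\qquad
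\|u\|_{L^6}^6\leq 32L^6+C_*R^2\|w\|_{H^1}^2\,,
\]
with an absolute constant $C_*$. In the cubic and Hartree cases $|h_N^I(u)|\lesssim\|u\|_{L^4}^4$, so \eqref{goal} holds for every $R$. In the quintic case it holds when $pC_*R^2\leq1$.

\subsection{Proof of \eqref{goal} when $d=2,3$}

If $s_1+s_2+s_3>\frac d2$ and $s_i+s_j\geq0$ for $i\neq j$, then
\begin{equation}\label{product}
\Bigl|\int_{\T^d}g_1g_2g_3\,dx\Bigr|\lesssim\|g_1\|_{H^{s_1}}\|g_2\|_{H^{s_2}}\|g_3\|_{H^{s_3}}\,.
\end{equation}
Indeed, if $k_1+k_2+k_3=0$, the two largest frequencies are comparable, so $\prod_i\jb{k_i}^{-s_i}\lesssim(\min_i\jb{k_i})^{-s_1-s_2-s_3}$. The Cauchy--Schwarz inequality then gives \eqref{product}.

Set $t:=\frac d2-1+\frac\varepsilon8$ and $\beta:=1-\frac\varepsilon4$. Then $0<t<\beta<1$, $t\leq\alpha$ and $\alpha+\beta-t>\frac d2$. Let
\[
K_N:=\bigl\{v\in E_N:\|v\|_{H^{-t}}\leq L\,,\ \|W_N(v)\|_{H^{-\alpha}}\leq L\bigr\}\,.
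\]
By \eqref{moment} with $s=t$ and by \eqref{Wconv}, we have $\gamma_N(K_N)\geq\frac12$ for a large fixed $L$. Take $u=v+w$ as in \eqref{goal} and put $\Lambda:=1+\|w\|_{H^1}$. We start from
\begin{equation}\label{expand}
W_N(u)=W_N(v)+2\,\mathrm{Re}(v\bar w)+|w|^2\,.
\end{equation}
Integrating over $\T^d$ and using $|\M_N(v)|\leq\|W_N(v)\|_{H^{-\alpha}}\leq L$, we obtain
\[
\|w\|_{L^2}^2\leq R+L+2L\|w\|_{H^t}\leq R+L+2L\|w\|_{L^2}^{1-t}\Lambda^t\,.
\]
Hence $\|w\|_{L^2}\lesssim\Lambda^{t/(1+t)}$, and by interpolation $\|w\|_{H^a}\lesssim\Lambda^{(t+a)/(1+t)}$ for $0\leq a\leq1$. We now estimate \eqref{expand} by duality, using \eqref{product} with the exponents $(-t,\beta,\alpha)$ and $(0,\beta-t,\alpha)$:
\[
\|W_N(u)\|_{H^{-\alpha}}\lesssim1+\|w\|_{H^\beta}+\|w\|_{L^2}\|w\|_{H^{\beta-t}}\lesssim\Lambda^\kappa\,,\qquad\kappa:=\frac{t+\beta}{1+t}<1\,.
\]
Therefore $|h_N^I(u)|\lesssim\Lambda^{2\kappa}$, which implies \eqref{goal} for all $p$ and $R$. \qed

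\begin{thebibliography}{99}

\bibitem{Aida} S. Aida, \emph{On the irreducibility of Dirichlet forms on domains in infinite-dimensional spaces}, Osaka J. Math. \textbf{37} (2000), 953--966.

\bibitem{AGGLM} M. Aizenman, S. Goldstein, C. Gruber, J. L. Lebowitz and P. Martin, \emph{On the equivalence between KMS-states and equilibrium states for classical systems}, Comm. Math. Phys. \textbf{53} (1977), 209--220.

\bibitem{AKR} S. Albeverio, Yu. Kondratiev and M. R\"ockner, \emph{Ergodicity of $L^2$-semigroups and extremality of Gibbs states}, J. Funct. Anal. \textbf{144} (1997), 394--423.

\bibitem{ARS} Z. Ammari, A. Rout and V. Sohinger, \emph{Gibbs measures as local equilibrium KMS states for focusing nonlinear Schr\"odinger equations}, arXiv:2412.05354 (2024).

\bibitem{AS} Z. Ammari and V. Sohinger, \emph{Gibbs measures as unique KMS equilibrium states of nonlinear Hamiltonian PDEs}, Rev. Mat. Iberoam. \textbf{39} (2023), 29--90.

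\bibitem{Bou94} J. Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. \textbf{166} (1994), 1--26.

\bibitem{Bou97} J. Bourgain, \emph{Invariant measures for the Gross--Piatevskii equation}, J. Math. Pures Appl. \textbf{76} (1997), 649--702.

\bibitem{DV} N. Drago and C. J. F. van de Ven, \emph{DLR--KMS correspondence on lattice spin systems}, arXiv:2304.03082 (2023).

\bibitem{FKV} J. Forlano, R. Killip and M. Visan, \emph{Invariant measures for mKdV and KdV in infinite volume}, arXiv:2401.04292 (2024).

\bibitem{FO} P. Friz and H. Oberhauser, \emph{A generalized Fernique theorem and applications}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3679--3688.

\bibitem{GV} G. Gallavotti and E. Verboven, \emph{On the classical KMS boundary condition}, Nuovo Cimento B \textbf{28} (1975), 274--286.

\bibitem{Georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., De Gruyter, 2011.

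\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Kus} S. Kusuoka, \emph{Analysis on Wiener spaces I, II}, J. Funct. Anal. \textbf{98} (1991), 122--168, and \textbf{103} (1992), 229--274.

\bibitem{LRS} J. L. Lebowitz, H. A. Rose and E. R. Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. \textbf{50} (1988), 657--687.

\bibitem{Lu} L. L\"u, \emph{Focusing Hartree Gibbs measures from grand-canonical Bose gases in two and three dimensions}, arXiv:2612.24610 (2026).

\bibitem{Maurey} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1} (1991), 188--197.

\bibitem{OOT} T. Oh, M. Okamoto and L. Tolomeo, \emph{Focusing $\Phi^4_3$-model with a Hartree-type nonlinearity}, Mem. Amer. Math. Soc. (2024); arXiv:2009.03251.

\bibitem{OST} T. Oh, P. Sosoe and L. Tolomeo, \emph{Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus}, Invent. Math. \textbf{227} (2022), 1323--1429.

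\end{thebibliography}

\end{document}
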